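\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\quad}

\begin{document}

\begin{center}
{\bf\LARGE Strict separation, uniformly in the\\[1mm] interface width, for the Cahn--Hilliard\\[2mm] equation with singular potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
In two space dimensions, solutions of the Cahn--Hilliard equation with logarithmic potential keep a positive distance from the pure phases. The known lower bounds for this distance depend on the interface width $\ve$. We prove a bound that is independent of $\ve$. It holds in any smooth bounded domain, from any positive time on, and involves the initial datum only through its mean value. In three dimensions we obtain the same result for power singularities of order at least $1/3$, and, for the logarithmic potential, uniform bounds for the chemical potential on all balls of radius $\ve$. The proof uses an adjoint problem to derive an approximate maximum principle, which is iterated from the size of the domain down to the interface width.

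\medskip\noindent
{\bf Key words:} Cahn--Hilliard equation, Flory--Huggins potential, strict separation, adjoint problem, uniformly local estimates.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded and connected open set with smooth boundary, and write $\dn$ for the outward normal derivative. For $\ve\in(0,1]$ we consider the Cahn--Hilliard system
\begin{gather}
u_t=\Delta\mu\quad\text{in }\Omega\times(0,\infty),\label{ch1}\\
\mu=-\ve^2\Delta u+f(u)\quad\text{in }\Omega\times(0,\infty),\label{ch2}\\
\dn u=\dn\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad u(0)=u_0\quad\text{in }\Omega,\label{ch3}
\end{gather}
together with the following problem of uniform separation.

\medskip
{\bf (US)} Given $\tau>0$, is there some $\delta>0$, \emph{independent of $\ve$}, such that $\|u(t)\|_{L^\infty(\Omega)}\le1-\delta$ for all $t\ge\tau$?
\medskip

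The unknown $u\in[-1,1]$ is the difference of the concentrations in a binary mixture, $\mu$ is the chemical potential, and $\ve$ measures the width of the interfaces. The function $f$ is the derivative of a double-well potential and is singular at the pure phases $\pm1$. The main example is the logarithmic (Flory--Huggins) case
\begin{equation}\label{log}
f(s)=\frac\theta2\log\frac{1+s}{1-s}-\theta_0s,\qquad 0<\theta<\theta_0 .
\end{equation}

For fixed $\ve$, separation has been studied in detail. Miranville and Zelik \cite{MZ} proved it for (\ref{log}) when $d\le2$. Other proofs and wider classes of potentials are found in \cite{GGG,GP,GGM,Li}. For $d=3$ it is known for sufficiently strong power singularities \cite{LP,MZ} and, in the case (\ref{log}), for large times \cite{AW}. These proofs rest on global energy estimates whose constants blow up as $\ve\searrow0$, so they do not answer {\bf (US)}. The dependence on $\ve$ is pointed out in \cite{CWWW}, where an $\ve$-independent bound is proved for the discretized Allen--Cahn equation. That equation has a maximum principle, whereas (\ref{ch1})--(\ref{ch3}) has none.

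The closest result that is uniform in $\ve$ appears to be the $L^\infty$ bound of Caffarelli and Muler \cite{CM}, which concerns regular potentials of quadratic growth. By scaling, {\bf (US)} is also related to the theory in uniformly local spaces. Pennant and Zelik \cite{PZ} treated regular and sufficiently strong singular potentials in $\mathbb R^3$ and obtained bounds that grow polynomially in time; see \cite{EKZ} for cylindrical domains.

We show that the answer to {\bf (US)} is affirmative for (\ref{log}) when $d\le2$, at every temperature $\theta$ and for arbitrary initial data. No bound on the initial energy is needed. For $d=3$ we obtain the same answer for power singularities of order at least $1/3$. For (\ref{log}) with $d=3$, pointwise separation at all positive times is open even for fixed $\ve$, and we do not prove it. In that case we prove uniform bounds for averages over balls of radius comparable to $\ve$.

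The results are stated in Section 2. Section 3 derives local energy estimates under the hypothesis that the local means of $u$ stay away from $\pm1$. Section 4, the core of the paper, verifies this hypothesis down to the scale $\ve$. Section 5 passes from time averages to estimates at fixed times and completes the proofs.

\subsection{Some background on the method}

For $\ve=0$ the system formally becomes $u_t=\Delta f(u)$. This equation is not parabolic, since $f$ is not monotone. However, if $b$ is close to $1$, then $f(u)-f(b)$ has the sign of $z=u-b$. Thus $z_t=\Delta(az)$ with a rough but positive coefficient $a$, and the adjoint of this equation has a maximum principle. For $\ve>0$ we shall obtain
\[
z_t=\Delta(az+r),
\]
where the mean square of $r$ over parabolic cylinders of radius $R$ is $O(\ve/R)$. The resulting errors can be summed over all dyadic scales $R\gg\ve$.

Several tools are borrowed. We remove $r$ by the $L^2$ duality estimate of Pierre and Schmitt \cite{PS}. The adjoint state is bounded by the contact set method of Aleksandrov, Krylov and Tso \cite{Tso}, and the use of such a bound to gain integrability by duality goes back to Fabes and Stroock \cite{FS}. The levels in our De Giorgi type iteration are chosen as in Kilpel\"ainen and Mal\'y \cite{KM}. Stopping an iteration at a microscopic scale is familiar from Avellaneda and Lin \cite{AL}.

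\section{Assumptions and main results}

We set $W=\{v\in H^2(\Omega):\dn v=0\}$ and denote by $\langle v\rangle_A$ the mean value of $v$ over $A\cap\Omega$. Our standing assumptions are the following.

\medskip\noindent
(A1) $f\in C^1(-1,1)$, $\ \lim_{s\to\pm1}f(s)=\pm\infty$, and $\liminf_{|s|\to1}f'(s)>0$.

\medskip\noindent
Then $f'$ is bounded below, and $f$ has a primitive $F$ with $0\le F\le C(1+|f|)$. We extend $F$ to $\pm1$ by its limits, which may be infinite.

\medskip\noindent
(A2) $u_0\in H^1(\Omega)$, $|u_0|\le1$, $F(u_0)\in L^1(\Omega)$, and $|\langle u_0\rangle_\Omega|\le m<1$.

\medskip\noindent
The datum may depend on $\ve$, but $m$ may not. Some statements also use:

\medskip\noindent
(A3) $|f'|\le c_*e^{c_*|f|}$ in $(-1,1)$ for some $c_*>0$.

\smallskip\noindent
(A4) Either $d\le2$, or $d=3$ and $\liminf_{|s|\to1}(1-|s|)^{1/3}|f(s)|>0$.

\smallskip\noindent
(A5) $u_0\in C^3(\overline\Omega)\cap W$, $\ |u_0|\le m<1$, and $\ve^j|D^ju_0|\le M$ for $j=1,2,3$.

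\medskip
The function (\ref{log}) satisfies (A1) and (A3). The system is the $H^{-1}$ gradient flow of a semiconvex functional, and the next result is standard; see \cite{AW,KNP,MZ} and the abstract theory in \cite{Br}.

\begin{theorem}\label{wp}
Under {\rm (A1)} and {\rm (A2)}, problem {\rm (\ref{ch1})--(\ref{ch3})} has a unique finite energy weak solution. It satisfies $u\in C^0([0,\infty);L^2(\Omega))$, $|u|<1$ a.e., $\langle u(t)\rangle_\Omega=\langle u_0\rangle_\Omega$, and, for $I=(t_1,t_2)$ with $0<t_1<t_2<\infty$,
\begin{gather*}
u\in H^1(I;H^1(\Omega))\cap L^\infty(I;W),\\
\mu\in L^\infty(I;H^1(\Omega)),\qquad f(u)\in L^\infty(I;L^2(\Omega)).
\end{gather*}
Under {\rm (A5)} one may take $t_1=0$.
\end{theorem}

Our main results read as follows.

\begin{theorem}\label{main}
Assume {\rm (A1)} and {\rm (A2)}, and let $\tau>0$. There are positive constants $\delta,\Lambda,C$, depending only on $\Omega,f,m,\tau$, such that the following holds for all $\ve\in(0,1]$ and $x\in\overline\Omega$.

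\smallskip\noindent
{\rm (i)} For all $t\ge\tau$ we have $|\langle u(t)\rangle_{B_{\Lambda\ve}(x)}|\le1-\delta$.

\smallskip\noindent
{\rm (ii)} If {\rm (A3)} holds, then, for a.e.\ $t\ge\tau$,
\begin{equation}
\bigl\langle|\mu(t)|^6+|f(u(t))|^6+\ve^2|\nabla\mu(t)|^2\bigr\rangle_{B_\ve(x)}
+\ve\|\nabla u(t)\|_{L^\infty(\Omega)}\le C .
\end{equation}
{\rm (iii)} If {\rm (A3)} and {\rm (A4)} hold, then
\begin{equation}
\|u(t)\|_{L^\infty(\Omega)}\le1-\delta\quad\text{for all }t\ge\tau .
\end{equation}
\end{theorem}

\begin{theorem}\label{main0}
If {\rm (A5)} holds as well, then Theorem \ref{main} is true with $\tau=0$, with constants that depend only on $\Omega,f,m,M$.
\end{theorem}

\noindent{\bf Remarks:} 1. Under (A1)--(A5), one can replace $f$ by a globally Lipschitz function, the same for all $\ve$, without changing the solutions.

2. The estimates are uniform on unbounded time intervals. Hence they also hold when (\ref{ch1}) is replaced by $\ve u_t=\Delta\mu$, the scaling of the Mullins--Sekerka limit.

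3. By scaling, Theorem \ref{main0} gives a separation constant for $\ve=1$ in the domains $L\Omega$ that is independent of time and of $L\ge1$.

\medskip
After a fixed rescaling we may assume that $\operatorname{diam}\Omega\le1$. We also assume $\tau\le1$. In the setting of Theorem \ref{main0}, to which we refer by the words ``under (A5)'', we put $\tau=1$ in all proofs. The \emph{data} are $\Omega,f,m,\tau$ and, under (A5), $M$. Constants denoted by $C$ or $C_i$ depend only on the data.

\section{Local energy estimates}

\subsection{Scaling, cutoff functions and weights}

Let $\ve\le R\le1$. The functions $u(Rx,R^2t)$ and $\mu(Rx,R^2t)$ solve the same system with $\Omega$ and $\ve$ replaced by
\[
D=R^{-1}\Omega,\qquad\kappa=\ve/R\le1 .
\]
Working \emph{at scale $R$} means working with these functions, which we again call $u$ and $\mu$. Spatial integrals without a specified domain are taken over $D$.

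For $x_0\in\overline D$ we put $B=B(x_0)=B_1(x_0)\cap D$. The symbol $B^*=B^*(x_0)$ stands for $B_k(x_0)\cap D$, where $k\ge6$ depends only on $\Omega$ and may increase from line to line. The set $D$ is a dilation of a fixed smooth domain by a factor at least $1$. Therefore $|B|\ge1/C$. For the same reason, the local Poincar\'e, Sobolev, Gagliardo--Nirenberg and trace inequalities, and the local $W^{2,q}$ estimates for the Neumann Laplacian, hold uniformly in $R$ and $x_0$, provided that the ball is enlarged by a fixed factor on the right-hand side.

We need cutoff functions that satisfy the Neumann condition. By composing the distance from $\partial D$ with a fixed function, we obtain $\ell\in C^\infty(\overline D)$ with
\[
0\le\ell\le1,\quad|\nabla\ell|\le1,\quad\|\ell\|_{C^3}\le C,\qquad
\ell=0\ \text{ and }\ \nabla\ell=-\mathbf n\ \text{ on }\partial D .
\]
Put $\gamma_0(x)=(1+|x-x_0|^2)^{1/2}$ and $\gamma=\gamma_0-\ell\,\nabla\ell\cdot\nabla\gamma_0$. Then
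\[
\dn\gamma=0,\qquad|x-x_0|-1\le\gamma\le|x-x_0|+2,\qquad|\nabla\gamma|+|D^2\gamma|\le C .
\]
Let $\eta=\eta_{x_0}$ be the composition of $\gamma$ with a fixed smooth nonincreasing function that equals $1$ on $(-\infty,3]$ and $0$ on $[4,\infty)$. Then $\dn\eta=0$, $\eta=1$ on $B$, and $\eta=0$ outside $B_5(x_0)$. At scale $1$ we have $B=\Omega$ and $\eta\equiv1$.

For $\lambda\ge1$ we also have weights $\rho=\rho_{\lambda,x_0}$ such that
\begin{equation}\label{rho}
\dn\rho=0,\qquad\lambda|\nabla\rho|+\lambda^2|D^2\rho|\le C\rho,\qquad
C^{-1}\le\rho(x)\,e^{|x-x_0|/\lambda}\le C .
\end{equation}
If $\lambda\le1/R$, take $\rho(x)=e^{-\gamma(x/\lambda)}$, with $\gamma$ constructed for the domain $D/\lambda$ and the point $x_0/\lambda$. Otherwise take $\rho\equiv1$. We have $\int\rho\le C\lambda^3$, and we write $\|v\|_\rho^2=\int\rho|v|^2$. By Fubini's theorem, for $g\ge0$,
\begin{equation}\label{sum}
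\int\rho g\le C\int\rho(x)\|g\|_{L^1(B(x))}dx,\qquad
\int\rho(x)\|g\|_{L^1(B^*(x))}dx\le C\int\rho g .
\end{equation}
Thus local estimates imply weighted ones, with constants independent of $\lambda$. We abbreviate
\begin{equation}
N(t)=1+\|\nabla\mu(t)\|_{L^2(B^*)},\qquad\cY(t)=\int\rho\,(1+|\nabla\mu(t)|^2).
\end{equation}
Both depend on $x_0$, and $N^2\le C\cY$.

\subsection{A splitting of the chemical potential}

By (A1), we can fix $b_0\in(m,1)$ and $c_0>0$ such that $f(-b_0)<0<f(b_0)$ and
\[
f'(s)\ge c_0\ \text{ for }|s|\ge b_0,\qquad f(-b_0)\le f(s)\le f(b_0)\ \text{ for }|s|\le b_0 .
\]
The envelopes $f_-(s)=\inf_{\sigma\ge s}f(\sigma)$ and $f_+(s)=\sup_{\sigma\le s}f(\sigma)$ are nondecreasing and locally Lipschitz. They satisfy $f_-\le f\le f_+$, with equality for $|s|\ge b_0$. We split
\begin{equation}
\mu=w+r,\qquad r=(\mu-f_+(u))^+-(f_-(u)-\mu)^+ .
\end{equation}
Then $f_-(u)\le w\le f_+(u)$, whence
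\begin{equation}\label{w}
w=f(u)\ \text{ where }|u|\ge b_0,\qquad f(-b_0)\le w\le f(b_0)\ \text{ where }|u|\le b_0 .
\end{equation}
We also fix $c_1>0$ such that $\beta(s)=f(s)-f(0)+c_1s$ satisfies $\beta'\ge1$. At scale $R$, equation (\ref{ch2}) becomes
\begin{equation}\label{ell}
-\kappa^2\Delta u+\beta(u)=g,\qquad g=\mu-f(0)+c_1u .
\end{equation}

\subsection{Consequences of a bound for the local means}

Let $\bar b<1$. At scale $R$ and time $t$, consider the condition
\begin{equation}\tag{H}
\Bigl|\int\eta_{x_0}u(t)\Bigr|\le\bar b\int\eta_{x_0}\quad\text{for all }x_0\in\overline D .
\end{equation}
Constants denoted by $K$ or $K_i$ depend only on the data and on $\bar b$. The estimates in this section and in Section 5 are meant for almost all times.

\begin{lemma}\label{L1}
If {\rm (H)} holds at time $t$, then, at that time and for every $x_0$,
\begin{gather}
\|f(u)\|_{L^1(B)}+\kappa^2\|\nabla u\|_{L^2(B)}^2\le KN,\label{e1}\\
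\|\mu\|_{L^6(B)}+\|f(u)\|_{L^6(B)}+\kappa^2\|u\|_{W^{2,6}(B)}\le KN,\label{e2}\\
\|r\|_{L^2(B)}^2\le K\kappa N^2 .\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We localize an argument from \cite{KNP,MZ}. Put $u_\eta=\int\eta u/\int\eta$. Testing the equation for $\mu$ by $\eta(u-u_\eta)$ gives, for every constant $c$,
\[
\kappa^2\!\int\eta|\nabla u|^2+\int\eta f(u)(u-u_\eta)
=\int\eta(\mu-c)(u-u_\eta)+\frac{\kappa^2}2\int(u-u_\eta)^2\Delta\eta .
\]
By Poincar\'e's inequality, the right-hand side is at most $CN$. Since $|u_\eta|\le\bar b$, we have $f(s)(s-u_\eta)\ge\frac12(1-\bar b)|f(s)|-K$. This proves (\ref{e1}), also with the weight $\eta$. The identity $\int\eta\mu=\int\eta f(u)-\kappa^2\int u\Delta\eta$ and the Poincar\'e and Sobolev inequalities then give the bound for $\mu$ in (\ref{e2}). By covering, each such bound extends from $B$ to $B^*$.

Next, let $\beta_k$ be the truncation of $\beta$ at height $k$. Let $q\ge2$, and let $\phi\ge0$ be smooth with $\dn\phi=0$. The function $G(s)=\int_0^s|\beta_k|^{q-2}\beta_k$ is convex and satisfies $0\le G\le|\beta_k|^{q-1}$. Testing (\ref{ell}) by $\phi\,G'(u)$ yields
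\begin{equation}\label{lq}
\int\phi\,|\beta_k(u)|^q\le\int(\phi|g|+|\Delta\phi|)\,|\beta_k(u)|^{q-1}.
\end{equation}
Take $q=6$ and $\phi=\eta^{12}$, so that $|\Delta\phi|\le C\eta^{10}$. H\"older's inequality and the limit $k\to\infty$ give $\|\eta^2\beta(u)\|_{L^6}\le\|\eta^2g\|_{L^6}+C$. Elliptic regularity completes the proof of (\ref{e2}).

Finally, $|r|\le|\mu-f(u)|$ and $r^2\le r(\mu-f(u))=-\kappa^2r\Delta u$. As a function of $(u,\mu)$, the quantity $r$ is nonincreasing in $u$ and $1$-Lipschitz in $\mu$. Integration by parts therefore gives
\[
\int\eta r^2\le\kappa^2\int|\nabla u|\bigl(\eta|\nabla\mu|+|\nabla\eta||r|\bigr).
\]
To justify it, truncate the argument of $f_\pm$ at $\pm(1-1/k)$; the corresponding functions $r_k\in H^1(D)$ tend to $r$ in $L^2(D)$. Now (\ref{e3}) follows from (\ref{e1}) and (\ref{e2}).
\end{proof}

The next lemma is a weighted energy estimate in the spirit of \cite{EKZ,PZ}.

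\begin{lemma}\label{L2}
At scale $R$, let {\rm (H)} hold for all $t\ge s\ge0$. Then, for every $x_0$,
\begin{equation}\label{en}
\kappa^2\|\nabla u(t)\|_{L^2(B)}^2+\int_t^{t+1}N^2\le K\quad\text{for }t\ge s+\tau .
\end{equation}
If {\rm (A5)} holds and $s=0$, this is true for $t\ge0$.
\end{lemma}

\begin{proof}
Let $\cE=\int\rho\,(\frac{\kappa^2}2|\nabla u|^2+F(u))$. The regularity in Theorem \ref{wp} allows us to compute
\[
\cE'+\int\rho|\nabla\mu|^2=-\int\mu\,\nabla\rho\cdot\nabla\mu
+\kappa^2\int\nabla\mu\cdot\nabla(\nabla\rho\cdot\nabla u).
\]
By (\ref{rho}), (\ref{sum}) and (\ref{e2}), the right-hand side is at most $K_0\lambda^{-1}\cY$, with $K_0\ge1$ independent of $\lambda$. We fix $\lambda=2K_0$ and obtain $\cE'+\frac12\cY\le K$. On the other hand, (\ref{e1}) and (\ref{sum}) give $\cE\le K\cY^{1/2}$. Hence $\cE'+K^{-1}\cE^2\le K$, which implies $\cE(t)\le K$ for $t\ge s+\tau$, whatever $\cE(s)$ is. Under (A5) we have $\cE(0)\le K$, and no waiting time is needed. Integrating $\cE'+\frac12\cY\le K$ proves (\ref{en}).
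\end{proof}

\section{Separation of the local means}

In the first two subsections we work in $D$. We put $I=(t_0,t_0+2)$ and
\[
\cL\psi=-\psi_t-a\Delta\psi .
\]

\subsection{The adjoint problem}

\begin{lemma}\label{abp}
Let $a$ be smooth and positive on $\overline D\times\overline I$, and let $\chi\in C_c^\infty(D\times I)$ with $0\le\chi\le1$. Then the solution of
\begin{equation}\label{adj}
\cL p+ap=a\chi,\qquad\dn p=0,\qquad p(t_0+2)=0
\end{equation}
satisfies $0\le p\le C\bigl(\iint a\chi\bigr)^{1/(d+1)}$, where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
The solution is smooth and nonnegative. We reverse time, so that $p_t=a(\Delta p-p+\chi)$ and $p$ vanishes initially. Suppose that its maximum $p_*=p(x_1,t_1)$ is positive. The function
\[
\zeta=(1+|x-x_1|^2)^{1/2}+2(1-\ell)
\]
satisfies $\zeta\ge|x-x_1|$, $\zeta(x_1)\le3$, $\dn\zeta\ge1$ and $|\Delta\zeta|\le C_1$. Put $\sigma=p_*/(12+2C_1)$ and $\Phi=p-\sigma\zeta$.

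Let $q\in\mathbb R^d$ with $|q|<\sigma$, and let $p_*/2<h<3p_*/4$. The function $\Phi-q\cdot(x-x_1)$ is initially nonpositive and exceeds $h$ at $(x_1,t_1)$. Consider the first time at which its maximum over $\overline D$ equals $h$. Its normal derivative is negative, so this maximum is attained in the interior. At that point,
\[
\nabla\Phi=q,\qquad D^2\Phi\le0,\qquad\Phi_t\ge0,\qquad p\ge h\ge C_1\sigma,
\]
and the equation gives $\Phi_t/a-\Delta\Phi=\sigma\Delta\zeta-p+\chi\le\chi$. Both terms on the left are nonnegative. Hence $\Phi_t\le a\chi$ and $|\det D^2\Phi|\le1$.

The map $(x,t)\mapsto(\nabla\Phi,\ \Phi-(x-x_1)\cdot\nabla\Phi)$ sends these contact points onto the set of all admissible pairs $(q,h)$. The modulus of its Jacobian is $|\Phi_t\det D^2\Phi|$. The area formula gives $\sigma^dp_*\le C\iint a\chi$, as claimed.
\end{proof}

\subsection{An approximate maximum principle}

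We set $Q=B\times(t_0+1,t_0+2)$ and $Q^*=(B_6(x_0)\cap D)\times I$.

\begin{proposition}\label{lin}
Let $z\in H^1(I;H^1(D))$ with $|z|\le2$, and let $a,r\in L^2(D\times I)$ with $a\ge a_0>0$. Assume that $az+r\in L^2(I;H^1(D))$ and that
\[
z_t=\Delta(az+r),\qquad\dn(az+r)=0
\]
in the weak sense. Put
\[
X=\iint_{Q^*}az^+,\qquad e=\Bigl(1+\iint_{Q^*}a\Bigr)^{1/2}\|r\|_{L^2(Q^*)} .
\]
Then the following holds, with $C$ depending only on $\Omega$ and $a_0$.

\smallskip\noindent
{\rm (i)} For every measurable $A\subset Q$,
\[
\iint_Aaz^+\le C\Bigl(\iint_Aa\Bigr)^{1/(d+1)}(X+e)+Ce .
\]
{\rm (ii)} For $t_0+1\le t\le t_0+2$ we have $\int\eta z(t)\le C(X+e)$.

\smallskip\noindent
{\rm (iii)} Let $D=\Omega$, and let $0\le\psi\in H^1(I;L^2(\Omega))\cap L^2(I;W)$ with $\psi(t_0)=0$ and $\Delta\psi$ bounded. Then
\[
\iint_{\Omega\times I}z^+\cL\psi\le C\bigl(\|\psi_t\|_{L^2}+\|\Delta\psi\|_{L^\infty}\bigr)e .
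\]
\end{proposition}

\begin{proof}
We may assume that $a$ is smooth. Indeed, take smooth $a_n\ge a_0$ with $a_n\to a$ in $L^2$, and replace $r$ by $r+(a-a_n)z$. Since $z$ is bounded, all three assertions pass to the limit. For smooth $a$ we have $r\in L^2(I;H^1(D))$.

\step{Step 1: Removal of $r$.}
Let $\tilde r$ be the product of $r$ with a smooth function that takes values in $[0,1]$, equals $1$ on $B_5(x_0)$ and vanishes outside $B_6(x_0)$. Let $y$ be the variational solution of
\[
y_t=\Delta(ay+\tilde r),\qquad\dn(ay+\tilde r)=0,\qquad y(t_0)=0 .
\]
It has mean value zero. We test by $\mathcal Ny$, where $\mathcal N$ is the inverse of $-\Delta$ with Neumann condition on functions of mean zero. This gives
\[
\frac12\frac d{dt}\|\nabla\mathcal Ny\|_{L^2}^2+\int ay^2=-\int\tilde ry .
\]
Hence both $\|\nabla\mathcal Ny(t)\|_{L^2}^2$ and $\iint ay^2$ are at most $a_0^{-1}\|r\|_{L^2(Q^*)}^2$. Put $v=(z-y)^+$. Since $|v-z^+|\le|y|$, we obtain
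\begin{equation}\label{err}
\|v-z^+\|_{L^2(Q^*)}+\iint_{Q^*}a|v-z^+|+\sup_{t\in I}\Bigl|\int\eta y(t)\Bigr|\le Ce .
\end{equation}
In $B_5(x_0)\cap D$, the function $z-y$ solves the equation with $r=0$. We test it by $\psi\min\{1,v/\sigma\}$ and let $\sigma\searrow0$. This yields Kato's inequality
\begin{equation}\label{kato}
\int v(t)\psi(t)+\int_{t_0}^t\!\int v\,\cL\psi\le0
\end{equation}
for all smooth $\psi\ge0$ that vanish outside $B_5(x_0)$ and satisfy $\dn\psi=0$ and $\psi(t_0)=0$.

\step{Step 2: Proof of (ii) and (iii).}
By density, (\ref{kato}) holds for the functions in (iii), and so (iii) follows from (\ref{err}). Now let $\vartheta(t)\in[0,1]$ be smooth, with $\vartheta(t_0)=0$, $\vartheta=1$ for $t\ge t_0+1$, and $|\vartheta'|\le2$. The choice $\psi=\vartheta\eta$ gives
\[
\int\eta v(t)\le C\iint_{Q^*}av\le C(X+e).
\]
As $z\le v+y$, this proves (ii).

\step{Step 3: Proof of (i).}
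Let $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Let $p$ solve (\ref{adj}), and put $p_*=\max p$. Choose a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[p_*,\infty)$, and set
\[
\xi=2p_*\vartheta\eta,\qquad\psi=\xi-\Theta(\xi-p).
\]
Then $0\le\min\{\xi,p\}\le\psi\le\xi$, so $\psi$ is admissible in (\ref{kato}). Moreover,
\[
\cL\psi=(1-\Theta')\cL\xi+\Theta'\,a(\chi-p)+a\,\Theta''|\nabla(\xi-p)|^2 .
\]
On the support of $\chi$ we have $\xi-p\ge p_*$ and thus $\Theta'=1$. Therefore $\cL\psi\ge a\chi-Cp_*a$ in $Q^*$, and (\ref{kato}) gives
\[
\iint av\chi\le Cp_*\iint_{Q^*}av .
\]
We apply Lemma \ref{abp}, let $\chi$ tend to the characteristic function of $A$ almost everywhere, and use (\ref{err}).
\end{proof}

\subsection{Iteration over the scales}

In this subsection, a phrase such as ``after time $s$'' refers to the original time variable. We say that (E) holds at scale $R$ after time $s$, with constant $K$, if the rescaled functions satisfy
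\begin{equation}\tag{E}
\|\mu\|_{L^2(Q)}+\|w\|_{L^2(Q)}+\kappa^{-1/2}\|r\|_{L^2(Q)}\le K
\end{equation}
for all $Q=B(x_0)\times(t,t+1)$ with $R^2t\ge s$. In that case (E) also holds at any scale $R'\in[\ve,R]$, with constant $(R/R')^{(d+2)/2}K$. Lemmas \ref{L1} and \ref{L2} show that, at every scale $R$,
\begin{equation}\label{HE}
\text{(H) after time $s$ \ implies \ (E) after time $s+\tau R^2$,}
\end{equation}
with a constant that depends only on $\bar b$ and the data.

In the setting of Theorem \ref{main} we put $t_*=0$. Under (A5) we put $t_*=-3\tau$ and, in this subsection only, extend the solution by
\[
u=u_0,\qquad\mu=w=r=0\qquad\text{for }t<0 .
\]
Since $|u_0|\le m<b_0$, the relations (\ref{ch1}), (\ref{w}) and (\ref{HE}) remain valid for negative times. Equation (\ref{ch2}) will be used only through them.

\begin{proposition}\label{means}
There are $\bar b<1$ and $\kappa_*>0$, depending only on the data, with the following property. For each $\ve\in(0,1]$ there is a scale $R\in[\ve,1]$ such that $\ve/R\ge\kappa_*$ and {\rm (H)} holds at scale $R$ after time $t_*+3\tau$.
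\end{proposition}

\begin{proof}
Put $b_1=(1+b_0)/2$. For $b\in[b_1,1)$ define
\[
z=u-b,\qquad a=\frac{w-f(b)}{u-b},
\]
with $a=f'(b)$ where $u=b$. Then $\mu-f(b)=az+r$, so that $z_t=\Delta(az+r)$. Where $u\ge b_0$, the coefficient $a$ is a difference quotient of $f$, and $a\ge c_0$. Elsewhere $w\le f(b_0)$ by (\ref{w}), and $a\ge c_0(b-b_0)/2$. Thus
\begin{equation}\label{a}
a\ge a_0:=c_0(1-b_0)/4,\qquad a\le C_b(1+|w|),\qquad az^+=(f(u)-f(b))^+ .
\end{equation}
Here $C_b$ also depends on $b$, and it is bounded on compact subsets of $[b_1,1)$. The constants in Proposition \ref{lin} are independent of $b$. Everything below applies equally to the phase $-1$, on replacing $u,\mu,f(s)$ by $-u,-\mu,-f(-s)$. In the original variables, we define
\[
Y(R,b,s)=\sup\frac1{R^{d+2}}\int_t^{t+R^2}\!\!\!\int_{B_R(x)\cap\Omega}
\Bigl[(f(u)-f(b))^++(f(-b)-f(u))^+\Bigr],
\]
where the supremum is taken over $x\in\overline\Omega$ and $t\ge s$.

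\step{Step 1: The largest scale.}
By conservation of mass, (H) holds at scale $1$ with $m$ in place of $\bar b$. Hence (E) holds at scale $1$ after time $t_*+\tau$, with a constant $C$.

Let $t_0\ge t_*+\tau$ and $P=\mathcal N(u-\langle u_0\rangle_\Omega)$. Then $|P|\le C_2$ and $P_t=\langle\mu\rangle_\Omega-\mu$. We apply Proposition \ref{lin}(iii) with
\[
\psi=\vartheta(t)(P+C_2),\qquad\vartheta(t)=\min\{1,(t-t_0)/\tau\}.
\]
We have $\|\psi_t\|_{L^2}+\|\Delta\psi\|_{L^\infty}\le C$ and $e\le C_b\ve^{1/2}$. On the set $\{z>0\}$,
\[
-\Delta\psi\ge(b_0-m)\vartheta,\qquad z\le(1-b)\,w/f(b).
\]
It follows that
\[
(b_0-m)\iint\vartheta az^+\le\|z^+\|_{L^2}\|\psi_t\|_{L^2}+Ce
\le C\,\frac{1-b}{f(b)}+C_b\ve^{1/2}.
\]
Consequently,
\begin{equation}\label{top}
Y(1,b,t_*+2\tau)\le C\,\frac{1-b}{f(b)}+C_b\ve^{1/2}.
\end{equation}
The first term on the right is $o(1-b)$ as $b\nearrow1$.

\step{Step 2: From scale $R$ to scale $R/2$.}
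We claim that there is $\Lambda_0$, depending only on the data, with the following property. Given $\bar b<1$ and $K$, there is $K_1$ such that, if (E) holds at scale $R$ after time $s$ with constant $K$, and if
\[
\nu\ge Y(R,b,s),\qquad\nu\ge K_1\kappa^{1/2},\qquad b_1\le b<b':=b+\Lambda_0\nu\le\bar b,
\]
then
\begin{equation}\label{onestep}
Y(R/2,b',s+R^2)\le\nu/2,\quad\text{and (H) holds at scale $R$ after time $s+R^2$.}
\end{equation}

To see this, we use Proposition \ref{lin} at scale $R$, for arbitrary $x_0$ and $t_0\ge s/R^2$. By covering, $X\le C\nu$. By (E) and (\ref{a}), $e\le K_2\kappa^{1/2}\le(K_2/K_1)\nu$, where $K_2$ depends only on $K$, $\bar b$ and the data. We require $K_1\ge K_2$. On $A=Q\cap\{u>b'\}$ we have $z\ge\Lambda_0\nu$, so
\[
\iint_Aa\le\frac1{\Lambda_0\nu}\iint_Qaz^+\le\frac1{\Lambda_0}.
\]
Part (i) of the proposition gives
\[
\iint_Q(f(u)-f(b'))^+\le\iint_Aaz^+\le C\bigl(\Lambda_0^{-1/(d+1)}+K_2/K_1\bigr)\nu .
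\]
We choose first $\Lambda_0$ and then $K_1$ so large that the right-hand side is at most $2^{-d-4}\nu$. Each cylinder in the definition of $Y(R/2,b',s+R^2)$ lies, after rescaling, in one of these cylinders $Q$. Adding the estimate for the other phase proves the first part of (\ref{onestep}).

Part (ii) gives $\int\eta u(t)\le(b+C\nu)\int\eta$, and likewise for $-u$. If also $\Lambda_0\ge C$, then $b+C\nu\le b'\le\bar b$, which proves the second part.

\step{Step 3: Choice of the constants and induction.}
Let $R_n=2^{-n}$ and $\kappa_n=\ve/R_n$. Fix $n_0$ such that $2\sum_{n\ge n_0}R_n^2\le\tau$. Put $s_{n_0}=t_*+2\tau$ and $s_{n+1}=s_n+2R_n^2$, so that $s_n\le t_*+3\tau$. By (\ref{top}), we can fix $b_*\in[b_1,1)$ and then $\ve_1\in(0,1]$ such that
\[
Y(R_{n_0},b_*,s_{n_0})\le\nu_*:=\frac{1-b_*}{8\Lambda_0}\quad\text{if }\ve\le\ve_1 .
\]
Set $\bar b=(1+b_*)/2$. Next, fix $K$ so large that (E) holds with constant $K$ in the following two situations:
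\begin{itemize}
\item at scale $R_{n_0}$ after time $s_{n_0}$;
\item at scale $R/2$ after time $s+R^2$, whenever (H) holds at scale $R$ after time $s$.
\end{itemize}
Here only scales not smaller than $\ve$ are considered. Such a $K$ exists by Step 1 and (\ref{HE}). Let $K_1$ be given by Step 2, and choose $\bar\kappa\in(0,\ve_1]$ with $4\Lambda_0K_1\bar\kappa^{1/2}\le(1-b_*)/4$. All these numbers depend only on the data. We put $\kappa_*=\bar\kappa R_{n_0}/2$.

If $\kappa_{n_0}>\bar\kappa$, then $\ve\ge\kappa_*$, and the assertion holds with $R=1$. Otherwise $\ve\le\ve_1$, and we let $n_1$ be the largest index with $\kappa_{n_1}\le\bar\kappa$. Define
\[
\nu_n=2^{n_0-n}\nu_*+K_1\kappa_n^{1/2},\qquad l_{n_0}=b_*,\qquad l_{n+1}=l_n+\Lambda_0\nu_n .
\]
Summing the two geometric series, we find that
\[
l_{n_1+1}\le b_*+2\Lambda_0\nu_*+4\Lambda_0K_1\bar\kappa^{1/2}\le\bar b .
\]
We show for $n_0\le n\le n_1$ that $Y(R_n,l_n,s_n)\le\nu_n$ and that (E) holds at scale $R_n$ after time $s_n$ with constant $K$. This is true for $n=n_0$. If it is true for some $n\le n_1$, then Step 2 gives
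\[
Y(R_{n+1},l_{n+1},s_{n+1})\le\nu_n/2\le\nu_{n+1}
\]
and (H) at scale $R_n$ after time $s_n+R_n^2$. For $n<n_1$, the choice of $K$ closes the induction. For $n=n_1$ we obtain the assertion with $R=R_{n_1}$, because $\kappa_{n_1}>\bar\kappa/2$.
\end{proof}

\section{Estimates at fixed times}

From now on we work at the scale $R$ of Proposition \ref{means}. Thus $\kappa_*\le\kappa\le1$, and the constants $K$ depend only on the data. The estimates (\ref{e2}) and (\ref{en}) hold for $t\ge s_0$, where $s_0=3\tau R^{-2}+\tau$. Under (A5) we take $s_0=0$. In that case the time $t=0$ is admissible in all estimates below, with $\mu(0)=-\kappa^2\Delta u_0+f(u_0)$, and $\cY(0)\le C\lambda^3$.

We want to bound $N(t)$. The usual method is to differentiate (\ref{ch2}) in time. With a weight, this produces the term $\int f'(u)u_t\nabla\rho\cdot\nabla\mu$, for which we have no estimate. We therefore compare time averages of $\cY$ over shorter and shorter intervals. Until $\lambda$ is fixed, all constants are independent of $\lambda$.

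\subsection{Increments in time}

For $s_0\le t<s\le t+h$ and $h\le1$ we write
\[
U=u(s)-u(t),\qquad V=\mu(s)-\mu(t),\qquad\cZ=\cY(s)+\cY(t).
\]

\begin{lemma}\label{inc}
We have
\begin{equation}\label{U}
\|U\|_{L^2(B)}^2\le Ch^{1/2},\qquad
\|U\|_\rho^2+\|\nabla U\|_\rho^2+\|D^2U\|_\rho^2\le Ch^{1/24}\cZ .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\int\eta U^2=-\int_t^s\!\int\nabla\mu\cdot\nabla(\eta U)$ and (\ref{en}). For the second one we claim that, at a fixed time,
\begin{equation}\label{bv}
\Bigl|\int\eta\,\Delta u\,\Delta v\Bigr|\le CN\|\nabla v\|_{L^\infty(B^*)}
\quad\text{if }v\in W^{2,6}(D),\ \dn v=0 .
\end{equation}

Take smooth $g_n\to g$ in $H^1(D)$. Take smooth Lipschitz functions $\hat\beta_n$ on $\mathbb R$ with $\hat\beta_n(0)=0$ and $\hat\beta_n'\ge1$ that tend to $\beta$ locally uniformly in $(-1,1)$. Let $u_n$ be the smooth solution of
\[
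-\kappa^2\Delta u_n+\hat\beta_n(u_n)=g_n,\qquad\dn u_n=0 .
\]
Then $\|\hat\beta_n(u_n)\|_{L^2}\le\|g_n\|_{L^2}$. By compactness and uniqueness for (\ref{ell}), $u_n\to u$ weakly in $H^2(D)$.

The function $G_\sigma=(\sigma^2+|\nabla u_n|^2)^{1/2}$ satisfies $G_\sigma\Delta G_\sigma\ge\nabla u_n\cdot\nabla\Delta u_n$. The Neumann condition and the bound on the curvature of $\partial D$ give $|\dn G_\sigma|\le C|\nabla u_n|$. We multiply the gradient of the equation by $\eta\nabla u_n/G_\sigma$, integrate, and let $\sigma\searrow0$:
\[
\int\eta|\nabla\hat\beta_n(u_n)|\le\int\eta|\nabla g_n|+\int|\Delta\eta||\nabla u_n|
+C\int_{\partial D}\eta|\nabla u_n| .
\]
By (\ref{e2}), the limit of the right-hand side is at most $CN$. Since
\[
\kappa^2\int\eta\,\Delta u_n\Delta v=-\int\eta\,\nabla(\hat\beta_n(u_n)-g_n)\cdot\nabla v
-\kappa^2\int\Delta u_n\nabla\eta\cdot\nabla v,
\]
the limit $n\to\infty$ proves (\ref{bv}).

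As $d\le3$, the Gagliardo--Nirenberg inequality and (\ref{e2}) give
\[
\|\nabla U\|_{L^\infty(B)}\le C\|U\|_{L^2(B^*)}^{1/6}\|U\|_{W^{2,6}(B^*)}^{5/6}
\le Ch^{1/24}(N(s)+N(t)).
\]
We use (\ref{bv}) at the times $s$ and $t$ with $v=U$, and obtain
\[
\int\eta|\Delta U|^2\le Ch^{1/24}(N(s)+N(t))^2 .
\]
The local $H^2$ estimate and (\ref{sum}) finish the proof.
\end{proof}

\begin{lemma}\label{conv}
Put $J=\int V\,\nabla\rho\cdot\nabla\mu(s)$. Then
\begin{equation}\label{breg}
\int_t^{t+h}\bigl(\cY(s)-\cY(t)+\|\nabla V\|_\rho^2\bigr)ds
\le\int_t^{t+h}\bigl(2|J|+Ch^{1/48}\cZ\bigr)ds .
\end{equation}
\end{lemma}

\begin{proof}
The primitive of $\beta$ is convex and hence lies above its tangent at $u(t)$. (The same fact underlies the multipliers of Zames and Falb \cite{ZF}.) By the chain rule, this means that
\[
0\le\int_t^{t+h}\!\!\int\rho\,\bigl(\beta(u(s))-\beta(u(t))\bigr)u_t(s)\,dx\,ds .
\]
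By (\ref{ell}), the difference in brackets equals $V+\kappa^2\Delta U+c_1U$. Using $u_t=\Delta\mu$, we compute
\begin{align*}
\int\rho Vu_t&=-\tfrac12\bigl(\cY(s)-\cY(t)+\|\nabla V\|_\rho^2\bigr)-J,\\
\int\rho\,\Delta U\,u_t&=-\tfrac12\tfrac d{ds}\|\nabla U\|_\rho^2+\int\nabla\mu(s)\cdot\nabla(\nabla\rho\cdot\nabla U),\\
\int\rho Uu_t&=-\int\nabla\mu(s)\cdot\nabla(\rho U).
\end{align*}
Since $U=0$ for $s=t$, the derivative in the second line contributes a nonpositive amount. By (\ref{U}), the last integrals in the second and third lines are at most $Ch^{1/48}\cZ$ in modulus.
\end{proof}

\subsection{The bound for the chemical potential}

\begin{proposition}\label{mu}
If {\rm (A3)} holds, then $N(t)\le C$ for a.e.\ $t\ge s_0+2\tau$ and all $x_0$. Under {\rm (A5)} this is true for a.e.\ $t\ge0$.
\end{proposition}

\begin{proof}
We derive from (\ref{breg}) two inequalities of the form
\begin{equation}\label{om}
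\int_t^{t+h}(\cY(s)-\cY(t))\,ds\le\omega\int_t^{t+h}(\cY(s)+\cY(t))\,ds .
\end{equation}

\step{Step 1: First estimate of $J$.}
Integration by parts gives
\[
J=-\int\mu(s)\,(\nabla V\cdot\nabla\rho+V\Delta\rho).
\]
By (\ref{e2}) and (\ref{sum}) we have $\|\mu\|_\rho^2\le C\cY$. Hence (\ref{rho}) and Young's inequality yield $2|J|\le\|\nabla V\|_\rho^2+C\lambda^{-2}\cZ$. Thus (\ref{om}) always holds with
\begin{equation}\label{om1}
\omega=C(\lambda^{-2}+h^{1/48}).
\end{equation}

\step{Step 2: Halving the time interval.}
Define
\[
A_h\cY(t)=\frac2{h^2}\int_0^h(h-\sigma)\,\cY(t+\sigma)\,d\sigma .
\]
The operators $A_h$ are averages and commute with each other. Moreover,
\begin{equation}\label{Ah}
(A_h\cY)'(t)=\frac2{h^2}\int_t^{t+h}(\cY(s)-\cY(t))\,ds,\qquad
\int_t^{t+h}\cY\le2h\,A_{2h}\cY(t).
\end{equation}
Put $h_j=2^{-j}\tau$ and $s_j=s_{j-1}+2h_j$, so that $s_j\le s_0+2\tau$. Under (A5), put $s_j=0$ instead. Let
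\[
S_j=\max\Bigl\{C_3\lambda^3,\ \sup_{x_0}\sup_{t\ge s_j}A_{h_j}\cY(t)\Bigr\}.
\]
By (\ref{en}), we can choose $C_3\ge1$ such that $S_0=C_3\lambda^3$.

Under (A5), and for large $\lambda$, we can also arrange that $A_{h_j}\cY(t)\le C_3\lambda^3$ for $0\le t\le2h_j$. Indeed, if $h_j$ is smaller than a suitable constant, then (\ref{om}) holds for $t=0$ and $h=3h_j$ with $\omega\le1/2$, so that $\int_0^{3h_j}\cY\le9h_j\cY(0)$. For the remaining $j$ we use (\ref{en}).

Now suppose that (\ref{om}) holds for $h=h_j$ and $t\ge s_{j-1}$ with $\omega=\omega_j$. Let $t\ge s_{j-1}+2h$. For $t'\in[t-2h,t]$, (\ref{Ah}) gives
\[
A_h\cY(t)\le A_h\cY(t')+\frac{4\omega_j}h\int_{t-2h}^{t+h}\cY
\le A_h\cY(t')+24\,\omega_jS_{j-1}.
\]
We average over $t'$ with the kernel of $A_{2h}$. Since
\[
A_{2h}A_h\cY(t-2h)=A_hA_{2h}\cY(t-2h)\le S_{j-1},
\]
we arrive at
\begin{equation}\label{rec}
S_j\le(1+24\,\omega_j)\,S_{j-1}.
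\end{equation}
Together with (\ref{om1}), this shows that
\begin{equation}\label{early}
S_j\le C_4\lambda^3\quad\text{for }j\le\lambda^2 .
\end{equation}

\step{Step 3: Second estimate of $J$.}
Let $\lambda$ be large and $j>\lambda^2$, and suppose that $S_{j-1}\le2C_4\lambda^3$. Put $h=h_j$, and define $k$ by $e^{2c_*k}=2^{j/48}$. Thus $k$ is a fixed multiple of $j$. As $k$ is large, the sets $I_k=\{|f|\le k\}$ and $I_{k-1}$ are intervals. By (A3),
\begin{equation}\label{lip}
|f'|^2\le C\,2^{j/48}\quad\text{on }I_k .
\end{equation}

We first estimate the measure of $E(t)=\{x:u(x,t)\notin I_k\}$ for $t\ge s_{j-1}$. Given $x_0$, choose $t'\in(t,t+2h)$ with $\cY(t')\le S_{j-1}$. By (\ref{e2}), $\|f(u(t'))\|_{L^2(B)}^2\le C\lambda^3$. At a point of $E(t)$, either $|f(u(t'))|>k-1$ or, by (\ref{lip}), $|u(t)-u(t')|^2\ge C^{-1}2^{-j/48}$. Chebyshev's inequality and (\ref{U}) therefore give
\[
|E(t)\cap B|\le C\lambda^3j^{-2}+C\,2^{j/48}2^{-j/2}\le\alpha:=C\lambda^3j^{-2}.
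\]
Note that $\alpha\le C/\lambda$.

Outside $E(s)\cup E(t)$ we have $V^2\le2|\Delta U|^2+C2^{j/48}U^2$, by (\ref{lip}). On $E(s)\cup E(t)$ we use H\"older's inequality and the embedding $H^1\subset L^6$ in each ball. With (\ref{U}) and (\ref{sum}), we obtain
\[
\|V\|_\rho^2\le C\,2^{-j/48}\cZ+C\alpha^{2/3}\bigl(\|V\|_\rho^2+\|\nabla V\|_\rho^2\bigr).
\]
For large $\lambda$, the term $\|V\|_\rho^2$ on the right can be absorbed. Hence
\[
2|J|\le C\lambda^{-1}\|V\|_\rho\,\cZ^{1/2}
\le\|\nabla V\|_\rho^2+C\bigl(\lambda^{-2}\alpha^{2/3}+2^{-j/96}\bigr)\cZ .
\]
Since $\lambda^{-2}\alpha^{2/3}\le Cj^{-4/3}$, inequality (\ref{om}) holds with $\omega_j=C_5j^{-4/3}$.

\step{Step 4: Conclusion.}
We fix $\lambda$ so large that the preceding steps apply and
\[
\prod_{j>\lambda^2}\bigl(1+24\,C_5\,j^{-4/3}\bigr)\le2 .
\]
By (\ref{early}), (\ref{rec}), Step 3 and induction, $S_j\le2C_4\lambda^3$ for all $j$. It remains to let $j\to\infty$ at the Lebesgue points of $t\mapsto|\nabla\mu(t)|^2\in L^1(D)$.
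\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main0}}

In the original time variable, Propositions \ref{means} and \ref{mu} apply for $t\ge6\tau$, and for $t\ge0$ under (A5). This suffices, because $\tau$ is arbitrary in Theorem \ref{main}. We continue to work at scale $R$, and recall that $\ve\le R\le\ve/\kappa_*$.

\step{Proof of (i).}
Condition (H) gives $\int\eta\,(1\mp u)\ge(1-\bar b)|B|$. Since $1\mp u\ge0$ and $\eta$ vanishes outside $B_5(x_0)$, assertion (i) follows with $\Lambda=5/\kappa_*$.

\step{Proof of (ii).}
Proposition \ref{mu} and (\ref{e2}) give, for all $x_0$,
\begin{equation}\label{fin}
\|\nabla\mu\|_{L^2(B)}+\|\mu\|_{L^6(B)}+\|f(u)\|_{L^6(B)}+\|u\|_{W^{2,6}(B)}\le C .
\end{equation}
By Morrey's embedding, $u$ is locally bounded in $C^{1,1/2}$, uniformly on $\overline D$. Scaling back proves (ii).

\step{Proof of (iii) for $d\le2$.}
With (\ref{fin}) at hand, we can localize the known argument based on Trudinger's inequality \cite{GGM,MZ}. We use (\ref{lq}) with $\phi=\rho$ and $\lambda=1$. It gives
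\[
\int\rho\,|\beta(u)|^q\le\int\rho\,(|g|+C)^q\quad\text{for all }q\ge2 .
\]
By (\ref{fin}) and Trudinger's inequality \cite{Tr}, $\int_Be^{k|g|}$ is bounded uniformly in $x_0$, for each fixed $k$. Summing the exponential series, we get the same for $\int_Be^{k|f(u)|}$. By (A3), it follows that $\|f'(u)\nabla u\|_{L^3(B)}\le C$. The truncations of $f(u)$ are therefore bounded in $W^{1,3}(B^*)$, and hence in $L^\infty(B)$, independently of the truncation height. Thus $|f(u)|\le C$, and (A1) gives $|u|\le1-\delta$.

\step{Proof of (iii) for $d=3$.}
By (A4) and (\ref{fin}), $\int_B(1-|u|)^{-2}\le C$. Let $x_0\in\overline D$ be a point at which $|u(t)|$ attains its maximum $1-\delta_1$, where $\delta_1\ge0$. Then $\nabla u(x_0)=0$; at a boundary point this uses the Neumann condition. Hence $1-|u|\le\delta_1+C|x-x_0|^{3/2}$ in $B$, and
\[
\int_B\bigl(\delta_1+C|x-x_0|^{3/2}\bigr)^{-2}dx\le C .
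\]
Since $|B_\sigma(x_0)\cap D|\ge\sigma^3/C$ for $\sigma\le1$, the integral diverges logarithmically as $\delta_1\searrow0$, uniformly in $R$ and $x_0$. Therefore $\delta_1\ge\delta$ for some $\delta>0$ that depends only on the data.

\medskip
In both cases, the bound extends from almost every $t$ to every $t$, because $u$ is continuous with values in $L^2$. The two theorems are proved.\hfill$\square$

\medskip\noindent
{\bf Remark:} 4. The constants depend on $f$. For (\ref{log}), the number $\delta$ necessarily tends to zero as $\theta\searrow0$, since the wells of the potential approach $\pm1$. Our proof does not give the sharp rate.

\end{document}
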